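\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\tCFDAa}{\underline{\widehat{\mathit{CFDA}}}}
\newcommand{\BSD}{\mathit{BSD}}
\newcommand{\BSA}{\mathit{BSA}}
\newcommand{\BSDA}{\mathit{BSDA}}
\newcommand{\tBSD}{\underline{\BSD}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
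\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{convention}[equation]{Convention}

\begin{document}
\title[Bordered Floer homology and spherical classes]{Bordered Floer homology, spherical classes, and extensions over compression bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Alishahi and Lipshitz's theorems that bordered Floer homology detects handlebodies and detects whether a mapping class extends over a given compression body. Folding a double onto one of its halves reduces the Floer theory to Ni's non-vanishing theorem for closed manifolds, and an argument of Stallings's with central series replaces the cut-and-paste topology. The proofs also remove a homological condition from each theorem.
\end{abstract}

\maketitle
\tableofcontents

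\section{Introduction}

Heegaard Floer homology determines several topological features that classical invariants only bound or obstruct. The basic example is the Thurston norm, by work of Ozsv\'ath and Szab\'o~\cite{OS:genus}. With twisted coefficients it also sees homologically essential $2$-spheres, by a non-vanishing theorem of Ni's~\cite{Ni} (see also~\cite{HN}). Alishahi and Lipshitz sharpened that theorem and deduced that bordered Floer homology detects homologically essential compressing disks~\cite{AL19}.

More recently, they proved that bordered Floer homology recognizes handlebodies, and recognizes the mapping classes that extend over a given compression body~\cite[Theorems 1.1 and 1.3]{AL24}. This paper gives simpler proofs of these two detection theorems, in slightly stronger forms. We begin with handlebodies.

\begin{theorem}\label{thm:hb}
Let $Y$ be an irreducible $3$-manifold with connected boundary, bordered by a surface $F$, and let $\tCFDAa(\Id)$ be the identity bimodule of $F$ twisted by $H_1(F)$. The complex
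\[
E(Y)=\Mor_{\Alg(F)}\bigl(\CFDa(Y),\tCFDAa(\Id)\DT\CFDa(Y)\bigr)
\]
has $0$-dimensional support over $\FF[H_2(Y,F)]$ if and only if $Y$ is a handlebody.
\end{theorem}

Here $H_2(Y,F)$ acts through the boundary map to $H_1(F)$. In~\cite{AL24}, $Y$ is also assumed to be a homology handlebody. Dropping this assumption lets us drop the gradings from~\cite[Corollary 1.2]{AL24}:

\begin{corollary}\label{cor:hb}
Suppose that the type $D$ structure $\CFDa(Y)$ of a bordered $3$-manifold $Y$ is homotopy equivalent, ignoring gradings, to that of a bordered handlebody. Then $Y$ is the connected sum of a handlebody and an integer homology sphere $L$-space.
\end{corollary}

The second theorem concerns a compression body $C$ with outer boundary $\Sigma$. Suppose its inner boundary has $k\geq0$ components, none a sphere, of total genus $g'$. A \emph{special} bordered-sutured structure on $C$ has as its sutured boundary a collection of disks, at least one in each component of $\bdy C$, each crossed by one suture. Write $F$ and $F'$ for the complements of these disks in the outer and inner boundaries, and $m$ for the number of inner disks.

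\begin{theorem}\label{thm:ext}
With this notation, let $\psi$ be a strongly based diffeomorphism of $\Sigma$, that is, one respecting the sutured structure on $\bdy F$. The support of
\begin{equation}\label{eq:ext}
\Mor_{\Alg(F)}\bigl(\BSD(C),\BSDA(\psi)\DT\tBSD(C)\bigr)
\end{equation}
over $\FF[H_2(C,F\cup F')]$ has dimension at least $2g'+m-k$. Equality holds if and only if $\psi$ extends over $C$.
\end{theorem}

This differs from~\cite[Theorem 1.3]{AL24} in two ways. First, the criterion there also requires that $\psi$ preserve $\ker(H_1(\Sigma)\to H_1(C))$. Every $\psi$ that extends has this property, so that form of the criterion follows. Second, the dimension is printed there as $2g'+k-m$. The two numbers agree when each inner component has one suture, and in particular for handlebodies. For $m>k$ the printed number needs this correction of sign: it is negative for large $m$, while the support is never empty.

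Like the original proofs, ours identify these complexes with twisted invariants of glued manifolds, and then ask which homology classes are represented by spheres. The one deep non-vanishing result we use is Ni's theorem for closed irreducible manifolds. The original proofs depend on it too, through~\cite{AL19}. What changes is the rest of the argument.
\begin{itemize}
\item For Theorem~\ref{thm:hb}, we cut $Y$ along disks until its boundary is incompressible, and read off the support from the pieces. This replaces the lemmas in~\cite{AL24} on prime decompositions and on recovering disks from spheres in the double.
\item For manifolds with boundary, we pull the twisting back to the double by the fold map. This replaces the twisted version of Juh\'asz's surface decomposition theorem, the non-vanishing theorem for taut sutured manifolds, and the search for suitable sutures.
\item To show that $\psi$ extends, we identify the excess dimension of the support with the rank of $K/[G,K]$, for a normal subgroup $K$ of $G=\pi_1(C)$. The argument of Stallings~\cite{Stallings} shows that this rank vanishes only if $K$ is trivial. This replaces the extension of Haken's lemma to compression bodies and the analysis of the prime summands of the glued manifold.
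\end{itemize}
From~\cite{AL24} we take the setting: the definitions, and the formulation of the standard pairing theorems recalled in Section~\ref{sec:pairing}.

One can also ask whether $\psi$ extends over \emph{some} compression body. Casson and Long gave an algorithm for this~\cite{CL}, which Agol and Ren have extended~\cite{AR}. The last part of~\cite{AL24} applies Theorem~\ref{thm:ext} to this question, using a separate estimate in terms of train tracks. We do not reprove that estimate.

\begin{convention}
All $3$-manifolds are compact and oriented, and are connected unless they arise by cutting. Singular homology has integer coefficients. The support of a complex means the support of its homology.
\end{convention}

Section~\ref{sec:top} gives a homological criterion for a map to extend over a compression body. Section~\ref{sec:inv} recalls the twisted invariants and the results about them that we use. Theorem~\ref{thm:hb} and Corollary~\ref{cor:hb} are proved in Section~\ref{sec:hb}, and Theorem~\ref{thm:ext} in Section~\ref{sec:ext}. Only the last of these proofs needs Section~\ref{sec:top}.

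\section{Spherical classes and compression bodies}\label{sec:top}

For a $3$-manifold $Z$, let $\Sph(Z)\subset H_2(Z)$ be the image of the Hurewicz map from $\pi_2(Z)$. We call its elements \emph{spherical}. By the sphere theorem, $\Sph(Z)$ is generated by embedded spheres~\cite[Proposition 3.12]{Hatcher}.

A \emph{compression body} $C$ with outer boundary $\Sigma$ is obtained from $[0,1]\times\Sigma$ by attaching $2$-handles to one side and filling any resulting spheres with $3$-handles. So $G=\pi_1(C)$ is a quotient of $\pi_1(\Sigma)$. It is the free product of a free group and the fundamental groups of the inner boundary components. We use two classical facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The group $G$ is residually torsion-free nilpotent. Indeed, this holds for free groups~\cite{Magnus} and orientable surface groups~\cite{Baumslag}, and passes to free products~\cite{Malcev49}. Being finitely generated, $G$ is therefore residually finite, and so Hopfian: every surjection $G\to G$ is injective~\cite{Malcev40}.
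\item\label{G2} A diffeomorphism of $\Sigma$ extends over $C$ if and only if it preserves the kernel of $\pi_1(\Sigma)\to G$. This is a consequence of Dehn's lemma~\cite[Lemma 5.2]{CG}.
\end{enumerate}

The next lemma is the step that we borrow from Stallings~\cite{Stallings}.

\begin{lemma}\label{lem:central}
If $K$ is a nontrivial normal subgroup of $G$, then the abelian group $K/[G,K]$ has positive rank.
\end{lemma}
\begin{proof}
By~\ref{G1}, there is a homomorphism $f$ from $G$ to a torsion-free nilpotent group $P$ with $f(K)\neq1$. The upper central series $1=P_0\subset P_1\subset\dots\subset P_c=P$ has torsion-free factors~\cite[5.2.19]{Robinson}. Take the least $i$ with $f(K)\subset P_i$. Then $K\to P_i/P_{i-1}$ is nontrivial, and it kills $[G,K]$ because $[P,P_i]\subset P_{i-1}$.
\end{proof}

Given a diffeomorphism $\psi$ of $\Sigma$, let $C_0=-C$ and $C_1=C$, and glue the outer boundary of $C_1$ to that of $C_0$ by $\psi$. Call the result $W$, and set
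\[
Q(\psi)=\coker\bigl(\Sph(W)\to H_2(W,C_0)\bigr).
\]

\begin{proposition}\label{prop:top}
The map $\psi$ extends over $C$ if and only if $\rank Q(\psi)=0$.
\end{proposition}
\begin{proof}
Since $W$ is built from $C_0$ by attaching $2$- and $3$-handles, the map $G=\pi_1(C_0)\to\pi_1(W)$ is onto. Let $K$ be its kernel. There is an exact sequence
\[
\pi_2(W)\to\pi_2(W,C_0)\to K\to1,
\]
compatible with the actions of $G$, where $G$ acts on $K$ by conjugation. By the relative Hurewicz theorem, $H_2(W,C_0)$ is the quotient of $\pi_2(W,C_0)$ by the action of $G$. Hence
\[
Q(\psi)\cong K/[G,K].
\]
By Lemma~\ref{lem:central}, this has rank $0$ if and only if $K=1$.

Write $G=\pi_1(\Sigma)/J$. By van Kampen's theorem, $K$ is the image of $\psi_*(J)$ in $G$, so $K=1$ if and only if $\psi_*(J)\subset J$. In that case $\psi_*$ induces a surjection $G\to G$. It is injective by~\ref{G1}, so in fact $\psi_*(J)=J$. Now apply~\ref{G2}.
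\end{proof}

\section{Twisted invariants}\label{sec:inv}

This section fixes notation and collects the standard results used below. We assume familiarity with bordered Floer homology~\cite{LOT} and Zarev's bordered-sutured theory~\cite{Zarev09}.

\subsection{Twisted coefficients and supports}

Let $Z$ be a bordered-sutured manifold with bordered boundary $F_Z$. \emph{Throughout, the rest of $\bdy Z$ is a union of disks, each crossed by one suture, and of spheres, each containing one closed suture.} A bordered manifold is the case of a single disk. A closed manifold $N$ is treated as $N$ minus a ball, with empty bordered boundary; its invariant is then $\CFa(N)$.

The periodic domains in a Heegaard diagram for $Z$ form the group $H_2(Z,F_Z)$. Let $R$ be a commutative $\FF$-algebra and $\chi\colon H_2(Z,F_Z)\to R^\times$ a homomorphism. In each $\mathrm{spin}^c$-structure, choose a base generator and a domain $B_x$ from it to each generator $x$. Weighting each domain $B$ from $x$ to $y$ by $\chi(B_x+B-B_y)$ defines the twisted invariant $\BSD(Z;\chi)$. (See~\cite[Section 8]{OS:props}, \cite[Sections 6.4 and 7.4]{LOT}, and~\cite[Section 4]{AL24}.) We evaluate $\chi$ on $H_2(Z)$ through the natural map.

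Two cases occur. If $R$ is a field, we call $\chi$ a \emph{character}. If $\rho$ is a homomorphism from $H_2(Z,F_Z)$ to an abelian group $H$, then taking $R=\FF[H]$ gives $\BSD(Z;\rho)$. The underlined invariants in the introduction are those with $\rho$ the identity.

The homology of a type $D$ structure means that of the associated differential module. If it vanishes, the structure is \emph{acyclic}, and so is every box tensor product with it. The type $A$ and type $D$ invariants differ by invertible bimodules. So acyclicity and supports do not depend on which type is used on each boundary component.

\begin{lemma}\label{lem:supp}
Let $H$ be a finitely generated free abelian group, $H'\subset H$ a subgroup, and $\rho\colon H_2(Z,F_Z)\to H$ a homomorphism. Suppose that, for characters $\chi$ of $H$, the homology of $\BSD(Z;\chi\rho)$ is nonzero exactly when $\chi$ is trivial on $H'$. Then the support of $\BSD(Z;\rho)$ is $\Spec\FF[H/H']$, which has dimension $\rank(H/H')$.
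\end{lemma}
\begin{proof}
Localize the underlying complex at a prime $\mathfrak p$ of $\FF[H]$. The result $X$ is finitely generated and free over a regular local ring. If $t$ is a nonzero element of the maximal ideal, the long exact sequence for multiplication by $t$ and Nakayama's lemma show that $X$ is acyclic if and only if $X/tX$ is. Apply this in turn to a regular system of parameters. It follows that $\mathfrak p$ is in the support if and only if the complex over the residue field of $\mathfrak p$ has nonzero homology. By hypothesis, this happens exactly when every element of $H'$ is $1$ modulo $\mathfrak p$.
\end{proof}

\subsection{Pairing and duality}\label{sec:pairing}

We use the pairing theorems in the following forms.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Suppose $Z$ is obtained by gluing $Z_0$ to $Z_1$ along components of their bordered boundaries. The box tensor product of the invariants of $Z_0$ and $Z_1$, twisted by $\chi_0$ and $\chi_1$, is homotopy equivalent to the invariant of $Z$ twisted by $h\mapsto\chi_0(h_0)\chi_1(h_1)$. Here $h_i\in H_2(Z_i,F_{Z_i})$ is the part of $h$ lying in $Z_i$.
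\item\label{P2} If $Z$ is special and $\Alg$ is the algebra of its bordered boundary, then
\[
\Mor_{\Alg}(\BSD(Z),\Alg)\simeq\BSA(-Z).
\]
\end{enumerate}
For bordered manifolds, \ref{P1} is~\cite[Theorem 9.44]{LOT}. The bordered-sutured version is~\cite[Theorem 8.7]{Zarev09}. Its proof compares curves one domain at a time, so the weights carry over as in the bordered case. For bordered manifolds, \ref{P2} is~\cite[Theorem 2]{LOT:mor}. In the bordered-sutured version~\cite{Zarev10} (see also~\cite[Theorem 2.6]{AL19}), a twisting slice is attached to the mirror of $Z$. That slice only rotates the sutures near $\bdy F_Z$, and the sutured disks absorb the rotation.

\subsection{Spheres and irreducible manifolds}

The next lemma is the usual K\"unneth formula. The invariant of a disconnected manifold is the tensor product of the invariants of its components.

\begin{lemma}\label{lem:cut}
Let $S\subset Z$ be an embedded sphere and $\chi$ a character. Let $Z'$ be obtained by cutting $Z$ along $S$ and capping with two balls.
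\begin{enumerate}
\item If $\chi(S)\neq1$, then $\BSD(Z;\chi)$ is acyclic.
\item If $\chi(S)=1$, then $\chi$ induces a character $\chi'$ for $Z'$. The invariant $\BSD(Z;\chi)$ is homotopy equivalent to one copy of $\BSD(Z';\chi')$ if $S$ splits off a closed summand, and to two copies otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Attach a tube to a Heegaard diagram for $Z'$, with its feet in regions adjacent to sutures or basepoints. All domains have multiplicity zero in these regions. If $S$ splits off a closed summand, then $[S]=0$, and we have a diagram for $Z$ with the same complex.

Otherwise, we get a diagram for $Z$ by adding isotopic $\alpha$- and $\beta$-circles around the tube, meeting in two points. The only new contributions to the differential are two bigons, whose difference represents $\pm[S]$. So the new complex is the mapping cone of multiplication by $1+\chi(S)$ on the old one.
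\end{proof}

Finally, let $\Lambda$ be the universal Novikov field over $\RR$, with variable $T$. For a closed manifold $N$ and $\omega\in H^2(N;\RR)$, write $\Lambda_\omega$ for $\Lambda$ with $h\in H_2(N)$ acting by $T^{\omega(h)}$.

\begin{theorem}[{Ni~\cite[Theorem 3.6]{Ni}}]\label{thm:Ni}
If $N$ is closed and irreducible and $b_1(N)>0$, then $\HFa(N;\Lambda_\omega)\neq0$ for all $\omega$ in some nonempty open subset of $H^2(N;\RR)$.
\end{theorem}

\section{Supports for closed manifolds and detection of handlebodies}\label{sec:hb}

We first pass from Ni's theorem to arbitrary characters, using the specialization argument of~\cite[Section 2.1]{AL19}, which is credited there to Addington. Theorem~\ref{thm:hb} then follows by applying the result to a double.

\begin{proposition}\label{prop:closed}
Let $N$ be closed, and let $S_1,\dots,S_n$ be disjoint spheres such that cutting along them and capping with balls leaves irreducible manifolds. For a character $\chi$ of $H_2(N)$, we have $\HFa(N;\chi)\neq0$ if and only if $\chi(S_i)=1$ for all $i$.
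\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cut}, it is enough to show that $\HFa(N;\chi)\neq0$ for every $\chi$ when $N$ is irreducible. If $b_1(N)=0$, there is no twisting, and the Euler characteristic is $\pm|H_1(N)|\neq0$~\cite[Proposition 5.1]{OS:props}.

Otherwise, choose $\omega$ as in Theorem~\ref{thm:Ni} that is injective on $H_2(N)$, so that $\ZZ[H_2(N)]$ embeds in $\Lambda$. The totally twisted differential is an $\ell\times\ell$ matrix over $\ZZ[H_2(N)]$. Over a field in which this matrix has rank $r$, the homology has dimension $\ell-2r$. So its rank over $\Lambda$ is less than $\ell/2$. Vanishing minors still vanish after applying $\chi$, so the rank remains less than $\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hb}]
Let $g$ be the genus of $\bdy Y$, and $DY$ the double of $Y$. By~\ref{P2} and~\ref{P1},
\[
E(Y)\simeq\CFAa(-Y)\DT\tCFDAa(\Id)\DT\CFDa(Y)\simeq\CFa(DY;\rho),
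\]
where $\rho\colon H_2(DY)\to H_1(F)$ is the Mayer--Vietoris boundary map. The image of $\rho$ is the rank $g$ subgroup $L=\ker(H_1(F)\to H_1(Y))$, which is also the image of $H_2(Y,F)$. Since $\FF[H_1(F)]$ is free over $\FF[L]$, the support of $E(Y)$ over $\FF[H_2(Y,F)]$ is that of $\CFa(DY)$ twisted by $\rho\colon H_2(DY)\to L$.

Cut $Y$ along disjoint disks $D_1,\dots,D_n$ into pieces $Y_j$ with incompressible boundary. Let $h$ be the total genus of the boundaries of the pieces. The curves $\bdy D_i$ then span a subgroup $L'\subset L$ of rank $g-h$.

Each $Y_j$ is irreducible with incompressible boundary, so $DY_j$ is irreducible by an innermost disk argument. The doubles $S_i$ of the disks $D_i$ cut $DY$ into punctured copies of the $DY_j$, and $\rho(S_i)=\pm[\bdy D_i]$. By Proposition~\ref{prop:closed} and Lemma~\ref{lem:supp}, the support has dimension
\[
\rank(L/L')=h.
\]
Now $h=0$ if and only if every $Y_j$ is a ball, since the $Y_j$ are irreducible. This holds if and only if $Y$ is a handlebody.
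\end{proof}

The same computation shows that the support of $E(Y)$ over the larger ring $\FF[H_1(F)]$ has dimension $\rank(H_1(F)/L')=g+h$.

\begin{proof}[Proof of Corollary~\ref{cor:hb}]
Write $Y=Y'\#N$ with $Y'$ irreducible and $N$ closed, and let $d=\dim\HFa(N)$. By Lemma~\ref{lem:cut}, $\CFDa(Y)$ is equivalent to $d$ copies of $\CFDa(Y')$, so $E(Y)$ is equivalent to $d^2$ copies of $E(Y')$. By hypothesis, the support of $E(Y)$ over $\FF[H_1(F)]$ is that of a handlebody, so it has dimension $g$. Hence $h=0$ for $Y'$, and $Y'$ is a handlebody.

For any bordered handlebody of genus $g$, the endomorphism complex of $\CFDa$ computes $\HFa(\#^gS^1\times S^2)$, which has dimension $2^g$. So $d^2\,2^g=2^g$ and $d=1$. The Euler characteristic of $\HFa(N)$ is then $\pm1$, which forces $H_1(N)=0$~\cite[Proposition 5.1]{OS:props}.
\end{proof}

\section{Detecting extensions over a fixed compression body}\label{sec:ext}

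To prove Theorem~\ref{thm:ext}, we extend Proposition~\ref{prop:closed} to manifolds with boundary by doubling, and then compare the answer with Proposition~\ref{prop:top}.

\begin{proposition}\label{prop:fold}
Let $Z$ be a bordered-sutured manifold as in Section~\ref{sec:inv}, and $\chi$ a character of $H_2(Z,F_Z)$. Then $\BSD(Z;\chi)$ has nonzero homology if and only if $\chi$ is trivial on $\Sph(Z)$.
\end{proposition}
\begin{proof}
If $\chi$ is nontrivial on $\Sph(Z)$, then it is nontrivial on an embedded sphere, and Lemma~\ref{lem:cut} applies.

Suppose that $\chi$ is trivial on $\Sph(Z)$. Let $X$ be the double of $Z$ along $F_Z$, and $r\colon X\to Z$ the map that folds the two halves together. (If $F_Z$ is empty, take $X=Z$ and $r$ the identity.) If the two halves of a class $a\in H_2(X)$ are $a_0$ and $a_1$, then $r_*a=a_0+a_1$ in $H_2(Z,F_Z)$. So by~\ref{P1}, twisting both halves by $\chi$ computes the invariant of $X$ twisted by $\chi r_*$. If $\BSD(Z;\chi)$ were acyclic, this invariant would be too.

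Any continuous map sends spherical classes to spherical classes, so $\chi r_*$ is trivial on $\Sph(X)$. Each sutured disk of $Z$ doubles to a sphere with one suture, so $X$ is a closed manifold $N$ with some balls removed. Apply Lemma~\ref{lem:cut} to spheres parallel to all but one of the components of $\bdy X$. It shows that the invariant of $X$ is a nonempty direct sum of copies of $\CFa(N;\chi')$, where $\chi'$ is trivial on every sphere in $N$. This has nonzero homology, by Proposition~\ref{prop:closed} and the prime decomposition theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $C_0$, $C_1$, and $W$ be as in Section~\ref{sec:top}. (Since $\psi$ extends if and only if $\psi^{-1}$ does, the direction of the gluing is immaterial.) Gluing $C_1$ to $C_0$ only along $F$ gives a bordered-sutured manifold $Z$. It is $W$ with one ball removed for each outer suture, and its bordered boundary consists of two copies of $F'$. Let $H=H_2(C_1,F\cup F')$, which is free abelian by Lefschetz duality. Let $\rho\colon H_2(Z,F_Z)\to H$ send a class to its part in $C_1$.

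By~\ref{P2} for $C$ and then~\ref{P1}, the complex~\eqref{eq:ext} is the invariant of $Z$ twisted by $\rho$, with the inner boundary of $C_0$ treated as type $A$. By Proposition~\ref{prop:fold} and Lemma~\ref{lem:supp}, its support has dimension
\[
\rank\bigl(H/\rho(\Sph(Z))\bigr).
\]

It remains to compute this quotient. The boundary spheres of $Z$ are sent by $\rho$ to the disks of $\Sigma\setminus F$. Since $H_1(\Sigma,F)=0$, the exact sequence of the triple $(C_1,\Sigma\cup F',F\cup F')$ identifies the quotient of $H$ by these disks with $H_2(C_1,\Sigma\cup F')$. Since $H_2(F')=0$ and $H_1(C_1,\Sigma)=0$, the triple $(C_1,\Sigma\cup F',\Sigma)$ gives an exact sequence
\[
0\to H_2(C_1,\Sigma)\to H_2(C_1,\Sigma\cup F')\to H_1(F')\to0.
\]
By excision, the first term is $H_2(W,C_0)$. The map from $\Sph(Z)$ to the middle term factors as
\[
\Sph(Z)\to\Sph(W)\to H_2(W,C_0)\to H_2(C_1,\Sigma\cup F'),
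\]
and the first arrow is onto because $W$ is obtained from $Z$ by attaching $3$-cells. So there is an exact sequence
\[
0\to Q(\psi)\to H/\rho(\Sph(Z))\to H_1(F')\to0.
\]
The surface $F'$ has $k$ components, total genus $g'$, and $m$ boundary circles, so $H_1(F')$ has rank $2g'+m-k$. The support therefore has dimension
\[
2g'+m-k+\rank Q(\psi),
\]
and Proposition~\ref{prop:top} completes the proof.
\end{proof}

\end{document}
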